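\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\di}{div}

\title[Elliptic and parabolic Calder\'on--Zygmund estimates]{Equivalence of elliptic and parabolic Calder\'on--Zygmund estimates for nonlinear equations on nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We study the Cauchy--Dirichlet problem for
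$$
u_t-\di \ba(Du,x,t)=\di(|F|^{p-2}F)\quad\text{in }\Om\times(0,T),
$$
where $\ba$ is of $p$-Laplacian type, $1<p<\infty$, and the complement of $\Om$ is uniformly thick. The nonlinearity is only measurable in $x$. When it does not depend on $t$, we prove that for each $q>p$ the global estimate $\|Du\|_{L^q}\le C\|F\|_{L^q}$ holds uniformly in $T$ if and only if it holds for the stationary equation. The elliptic estimate also implies the parabolic one, in Lorentz spaces and without scaling deficit, when $\ba$ has small mean oscillation in time. In particular, the evolutionary $p$-Laplacian satisfies the estimate for $p<q\le p+1$ on every bounded Lipschitz domain. Examples show that the principle fails for every $q<p$, and that it fails for every $q>p$ if the dependence on time is only measurable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be bounded and open, let $1<p<\infty$, and put $\Om_T=\Om\times(0,T)$. This paper is concerned with the scalar problem
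\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_t-\di\ba(Du,x,t)=\di(|F|^{p-2}F)&&\text{in }\Om_T,\\
&u=0&&\text{on }(\partial\Om\times(0,T))\cup(\Om\times\{0\}).
\end{aligned}\right.
\end{equation}
By a \emph{nonlinearity} we mean an $\R^n$-valued map $\ba(\xi,x,t)$, continuous in $\xi$ and measurable in $(x,t)$, such that
\begin{gather}
|\ba(\xi,x,t)|\le\Lambda|\xi|^{p-1},\label{A1}\\
\langle\ba(\xi,x,t)-\ba(\eta,x,t),\xi-\eta\rangle\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-\beta}|\xi-\eta|^\beta,\label{A2}
\end{gather}
where $\beta=\max\{2,p\}$ and $\Lambda\ge1$ is fixed. It is \emph{autonomous} if it does not depend on $t$. We assume no differentiability, homogeneity or variational structure.

A weak solution of \eqref{P} is a function $u\in C([0,T];L^2(\Om))\cap L^p(0,T;W_0^{1,p}(\Om))$ with $u(\cdot,0)=0$ that satisfies the equation in the sense of distributions. For $F\in L^p(\Om_T)$ there is exactly one \cite[Chapter 2]{Li}, and the inequality
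\begin{equation}\label{CZ}
\|Du\|_{L^q(\Om_T)}\le C\|F\|_{L^q(\Om_T)}
\end{equation}
holds with $q=p$. The central question of the global Calder\'on--Zygmund theory is for which $\ba$, $\Om$ and $q$ it remains true. The following results are the closest to ours.

\begin{enumerate}[(a)]
\item For $p>\frac{2n}{n+2}$ and measurable coefficients, the gradient is integrable slightly above $p$. This is due to Kinnunen and Lewis \cite{KL}; see \cite{Pa} for the boundary and \cite{BDGL} for local results with smaller $p$. Acerbi and Mingione \cite{AM} obtained local estimates for all $q>p$ when the coefficients are in VMO.

\item Global estimates for all $q>p$, again with $p>\frac{2n}{n+2}$, were proved by B\"ogelein \cite{Bo} on smooth domains and by Byun, Ok and Ryu \cite{BOR} on Reifenberg flat domains. Bui and Duong \cite{BD} proved Lorentz estimates on such domains for nonlinearities that are measurable in $t$ and have small BMO seminorm in $x$. Their bound carries an additive constant and a power $d\ge1$, the scaling deficit. For systems that are asymptotic to the $p$-Laplacian, the deficit was removed from the leading term in \cite{BBKOS}.

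\item For linear autonomous equations with real measurable coefficients, maximal regularity in $W^{-1,q}$ holds on a large class of domains; see \cite{HR,ABHR}. An elliptic $W^{1,q}$ estimate therefore implies the parabolic one. The proofs rest on the Kato square root property and on semigroup theory.
\end{enumerate}

In (b), flatness of the boundary and small oscillation in $x$ are sufficient conditions. They allow a comparison with a parabolic problem whose solutions have bounded gradient. Our aim is a condition that is both necessary and sufficient. For autonomous $\ba$ it is stated in terms of the stationary problem
\begin{equation}\label{E}
-\di\ba(Dv,x)=\di(|F|^{p-2}F)\ \text{ in }\Om,\qquad v\in W^{1,p}_0(\Om).
\end{equation}
Functions on $\Om$ are always extended by zero. We call $w$ \emph{$\ba$-harmonic} in an open set if $\di\ba(Dw,x)=0$ there.

\begin{defn}
Let $\ba$ be autonomous and $q\ge p$. We consider three properties, each with a constant $M$.
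\begin{itemize}
\item[$(P_q)$] For all $T>0$ and $F\in L^q(\Om_T)$, the solution of \eqref{P} satisfies $\|Du\|_{L^q}\le M\|F\|_{L^q}$.
\item[$(E_q)$] For all $F\in L^q(\Om)$, the solution of \eqref{E} satisfies $\|Dv\|_{L^q}\le M\|F\|_{L^q}$.
\item[$(R_q)$] For every ball $B\subset\R^n$ and every $w\in W_0^{1,p}(\Om)$ that is $\ba$-harmonic in $\Om\cap2B$,
\begin{equation}\label{RH}
\Big(\fint_B|Dw|^q\Big)^{1/q}\le M\Big(\fint_{2B}|Dw|^p\Big)^{1/p}.
\end{equation}
\end{itemize}
\end{defn}

\begin{defn}
The set $\Om$ has \emph{thick complement} if there are $C_\Om>0$ and $p_0\in[1,p)$ with $p_0\le n$ such that
\begin{equation}\label{thick}
\fint_{B_r(y)}|\phi|\le C_\Om\,r\Big(\fint_{B_r(y)}|D\phi|^{p_0}\Big)^{1/p_0}
\end{equation}
for all $y\notin\Om$, $r>0$ and $\phi\in C_0^\infty(\Om)$.
\end{defn}

\begin{rem}
If $|B_r(y)\setminus\Om|\ge c|B_r|$ for all $y\notin\Om$ and $r>0$, then \eqref{thick} holds with $p_0=1$. This covers Lipschitz domains and Reifenberg flat domains. More generally, for $n\ge2$ it suffices that $\R^n\setminus\Om$ be uniformly $\min\{p,n\}$-fat in the sense of capacity, by Maz'ya's inequality \cite{Ma} and Lewis's theorem \cite{Le}. Uniform fatness is the usual hypothesis for higher integrability up to the boundary \cite{KK,Pa}.
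\end{rem}

We refer to $n,p,\Lambda,p_0,C_\Om$ as the \emph{structural constants}. Here is the main result.

\begin{thm}\label{thm1}
Let $1<p<q<\infty$, let $\Om$ have thick complement, and let $\ba$ be an autonomous nonlinearity. Then
$$
(P_q)\iff(E_q)\iff(R_q).
$$
Each of the three constants is bounded in terms of any other, $q$ and the structural constants. The exponents $q>p$ with these properties form an interval $(p,q_*)$, where $p<q_*\le\infty$.
\end{thm}

The passage from the elliptic to the parabolic estimate also works for nonlinearities that depend discontinuously on time. For $\mathbf b:\R^n\to\R^n$ put $\|\mathbf b\|_*=\sup_{\xi\ne0}|\mathbf b(\xi)|/|\xi|^{p-1}$.

\begin{defn}
Let $\Theta(x,t,s)=\|\ba(\cdot,x,t)-\ba(\cdot,x,s)\|_*$. For $0<\tau_0\le\infty$, the \emph{BMO seminorm of $\ba$ in time} is
$$
[\ba]_{\tau_0}=\operatorname*{ess\,sup}_{x\in\Om}\ \sup_{|I|\le\tau_0}\fint_I\fint_I\Theta(x,t,s)\,dt\,ds,
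$$
where $I$ runs over bounded time intervals on which $\ba$ is defined.
\end{defn}

\begin{thm}\label{thm2}
Let $1<p<q<\infty$ and $0<r\le\infty$, and let $\Om$ have thick complement. Suppose that for a.e. $t\in(0,T)$ the frozen nonlinearity $\ba(\cdot,\cdot,t)$ satisfies $(E_q)$ with a fixed constant $M$. There is $\delta>0$, depending only on $q$, $M$ and the structural constants, such that if $[\ba]_{\tau_0}\le\delta$, then the solution of \eqref{P} satisfies the Lorentz estimate
\begin{equation}\label{Lor}
\|Du\|_{L^{q,r}(\Om_T)}\le C\|F\|_{L^{q,r}(\Om_T)}.
\end{equation}
The constant $C$ depends in addition on $r$ and $T/\tau_0$.
\end{thm}

As an application we treat Lipschitz domains with no restriction on the Lipschitz constant.

\begin{cor}\label{corLip}
Let $n\ge2$, $1<p<\infty$, and let $\Om$ be a bounded Lipschitz domain. Let
$$
\ba(\xi,x,t)=\langle A(x,t)\xi,\xi\rangle^{\frac{p-2}2}A(x,t)\xi,
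$$
where $A$ is symmetric with eigenvalues in $[\nu,\nu^{-1}]$. Assume that $A(\cdot,t)\in{\rm VMO}(\R^n)$ uniformly in $t$ and $A(x,\cdot)\in{\rm VMO}(0,T)$ uniformly in $x$. There is $\alpha=\alpha(p,\nu,\Om)>0$ such that \eqref{Lor} holds for $p<q<p+1+\alpha$ and $0<r\le\infty$.
\end{cor}

For $p=2$ and $n\ge3$, the number $p+1$ is the sharp exponent of Jerison and Kenig \cite{JK}. Our last result shows that neither the restriction $q>p$ nor the regularity in time can be dropped.

\begin{thm}\label{thm3}
Let $n=1$, $\Om=(0,1)$, $T=1$ and $1<p<\infty$. For every autonomous nonlinearity and every $q\ge1$, solutions of \eqref{E} satisfy $\|Dv\|_{L^q}\le C(p,\Lambda)\|F\|_{L^q}$. However, no inequality \eqref{CZ} holds, even for bounded $F$, in the following cases.
\begin{enumerate}[{\rm(a)}]
\item $q\in[1,p)$ is arbitrary and $\ba=\ba(\xi)$ is a suitable nonlinearity.
\item $q\in(p,\infty)$ is arbitrary and $\ba=c(x,t)|\xi|^{p-2}\xi$, with a suitable measurable $c$ lying between two positive constants.
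\end{enumerate}
\end{thm}

Let us describe the method. We use no gradient estimate for homogeneous parabolic equations. Instead we measure the oscillation of $u$ in time by the maximal function
\begin{equation}\label{defN}
\N u(x,t)=\sup_{h>0}\,h^{-3/2}\int_{-h}^h|u(x,t+s)-u(x,t)|\,ds .
\end{equation}
The main new ingredient is the inequality
$$
\|\N u\|_{L^{2q/p}}^2\le\theta\|Du\|_{L^q}^p+C_\theta\|F\|_{L^q}^p ,
$$
in which $\theta$ is arbitrarily small. It requires no regularity of $\Om$, and none of $\ba$ in $x$ (Proposition \ref{propN}). To prove it, we project each path $u(x,\cdot)$ in $L^2(\R)$ onto the functions whose $\frac12$-H\"older seminorm is at most $\ell$. The remainder is a test function on which the time derivative vanishes, and monotonicity makes its spatial gradient small. A second test, with the Hilbert transform of the remainder, then bounds its half derivative in time. Wherever $\N u$ and $F$ are small, $u$ is close to a \emph{stationary} solution, to which $(R_q)$ applies.

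Several parts of this scheme come from earlier work. Testing with a Hilbert transform in time goes back to Kaplan \cite{Ka}; see also \cite{AE}. Our projection plays the role of the Lipschitz truncation in \cite{KL2}, and its use is modelled on the theory of invariant convex sets \cite{Br}. The covering argument is that of \cite{AM}, combined with the approximation method of \cite{CP}. For linear equations, the equivalence of $(E_q)$ and $(R_q)$ is due to Shen \cite{Sh}. Bounds for $u_t$ were used in \cite{LLYZ} to reduce a question on H\"older regularity for the parabolic $p$-Laplacian to the elliptic case.

We now compare our results with the literature.
\begin{enumerate}[(a)]
\item Theorem \ref{thm1} is a nonlinear counterpart of the linear principle in \cite{HR,ABHR}. To our knowledge no such result was known for $p\ne2$. Every estimate $(E_q)$, whatever property of the domain or the coefficients produces it, has a parabolic version. Uniformity in a parameter, as in homogenization, is inherited as well.
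\item Unlike \cite{AM,Bo,BOR,BD,BBKOS}, we allow $1<p\le\frac{2n}{n+2}$. The estimate \eqref{Lor} is linear in $F$, and we need neither flatness nor small oscillation in $x$.
\item Theorem \ref{thm2} does not contain the theorem of \cite{BD}, where $\ba$ may be only measurable in $t$. By Theorem \ref{thm3}(b), that feature cannot be deduced from elliptic estimates alone.
\end{enumerate}

Section 2 deals with the stationary problem. Section 3 contains the estimate for $\N u$ and the comparison with stationary solutions. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and the other two results in Section 5.

We use the following notation.
\begin{itemize}
\item $G=|F|^{p-2}F$ and $\hat q=q/(p-1)$, so that $|G|^{\hat q}=|F|^q$. Either $F$ or $G$ is called the datum. A prime on an exponent denotes its conjugate.
\item $\tau_hu(x,t)=u(x,t+h)-u(x,t)$, and $T_jy=\max\{-j,\min\{y,j\}\}$.
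\item $Q_r^\lambda(z_0)=B_r(x_0)\times(t_0-\lambda^{2-p}r^2,t_0+\lambda^{2-p}r^2)$ for $z_0=(x_0,t_0)$.
\item The \emph{$\ba$-replacement} of $v\in W_0^{1,p}(\Om)$ in a ball $B$ is the function $w\in v+W_0^{1,p}(\Om\cap B)$ that is $\ba$-harmonic in $\Om\cap B$. It satisfies $\|Dw\|_{L^p(B)}\le\Lambda^2\|Dv\|_{L^p(B)}$.
\item $Y_f=e_1\int_{-\infty}^{x_1}f\,dy_1$. Thus $\di Y_f=f$ and $\|Y_f\|_{L^s(\Om)}\le\operatorname{diam}(\Om)\|f\|_{L^s(\Om)}$ for $1\le s\le\infty$.
\end{itemize}

\section{Estimates for the stationary problem}

\subsection{Two elementary lemmas}

We often omit the variables $x,t$ from $\ba$.

\begin{lem}\label{lemMono}
For $\eps\in(0,1)$ there is $C_\eps=C(p,\Lambda,\eps)$ such that
\begin{equation}\label{mono}
|\xi-\eta|^p\le\eps|\xi|^p+C_\eps\langle\ba(\xi)-\ba(\eta),\xi-\eta\rangle .
\end{equation}
Moreover, if $X,Z\in L^p$, $\rho\ge0$ and
$\int\langle\ba(X)-\ba(Z),X-Z\rangle\le\int|G||X-Z|+\rho$, then
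$$
\int|X-Z|^p\le\eps\int|X|^p+C_\eps\Big(\int|G|^{p'}+\rho\Big).
$$
\end{lem}

\begin{proof}
If $|\xi-\eta|^p>\eps|\xi|^p$, then $|\xi|+|\eta|\le C_\eps|\xi-\eta|$, and \eqref{mono} follows from \eqref{A2} since $p\le\beta$. The second assertion follows from \eqref{mono} and Young's inequality.
\end{proof}

In particular, the gradient of the solution of \eqref{P} or \eqref{E} depends continuously in $L^p$ on $G\in L^{p'}$. By Fatou's lemma, it therefore suffices to prove an $L^q$ estimate for $G\in C_0^\infty$.

\begin{lem}\label{lemCov}
Let $0\le f\in L^1(\R^{n+1})$ and $\lambda,\mu>0$. There are disjoint cylinders $Q^\lambda_{r_i}(z_i)$ such that the $Q^\lambda_{5r_i}(z_i)$ cover almost all of $\{f>\mu\}$, the mean of $f$ over $Q_r^\lambda(z_i)$ equals $\mu$ for $r=r_i$ and is at most $\mu$ for $r\ge r_i$, and
$$
\sum_i|Q^\lambda_{r_i}(z_i)|\le\frac2\mu\int_{\{f>\mu/2\}}f .
$$
The same holds for balls in $\R^n$.
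\end{lem}

\begin{proof}
At a.e. point of $\{f>\mu\}$ take the largest radius for which the mean equals $\mu$. These radii are bounded, so Vitali's lemma applies. Each selected cylinder $Q$ satisfies $\mu|Q|\le\frac\mu2|Q|+\int_{Q\cap\{f>\mu/2\}}f$.
\end{proof}

\subsection{Reverse H\"older inequalities}

\emph{In this subsection all nonlinearities are autonomous and $\Om$ has thick complement.}

\begin{prop}\label{propLoc}
Let $q\ge p$ and assume $(E_q)$ with constant $M$. Then $(R_{q_1})$ holds for some $q_1>q$. The exponent $q_1$ and the constant depend only on $q$, $M$ and the structural constants.
\end{prop}

\begin{proof}
Let $w\in W^{1,p}_0(\Om)$ be $\ba$-harmonic in $\Om\cap\frac32B$, and assume for now that $Dw\in L^q(\Om)$. Choose $\sigma\in(\max\{p_0,p-1\},q)$ so close to $q$ that $W^{1,\sigma}\subset L^q$ and $W^{1,\hat q'}\subset L^{\hat\sigma'}$ on balls. We claim that
\begin{equation}\label{wRH}
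\Big(\fint_{B_r}|Dw|^q\Big)^{1/q}\le C\Big(\fint_{B_{4r}}|Dw|^\sigma\Big)^{1/\sigma}
\quad\text{whenever }B_{4r}\subset\tfrac32B .
\end{equation}
The hypotheses are invariant under dilation, so let $r=1$.

For a function $\phi$, let $c_\phi=\fint_{B_2}\phi$ if $B_2\subset\Om$, and $c_\phi=0$ otherwise. For $\phi\in C_0^\infty(\Om)$ we have
\begin{equation}\label{SP}
\|w-c_w\|_{L^q(B_2)}\le C\|Dw\|_{L^\sigma(B_4)},\qquad
\|\phi-c_\phi\|_{L^{\hat\sigma'}(B_2)}\le C\|D\phi\|_{L^{\hat q'}(\R^n)} .
\end{equation}
If $B_2\subset\Om$, these are Sobolev--Poincar\'e inequalities. If there is $y\in B_2\setminus\Om$, we must also bound the means of $w$ and $\phi$ over $B_2(y)\subset B_4$. For $w$ we use \eqref{thick}. For $\phi$ we use \eqref{thick} when $\hat q'\ge n$, and the Sobolev inequality in $\R^n$ when $\hat q'<n$.

Let $1\le\rho_1<\rho_2\le2$, and let $\eta\in C_0^\infty(B_{\rho_2})$ be a standard cutoff equal to $1$ on $B_{\rho_1}$. Testing with $\eta(\phi-c_\phi)$ and using \eqref{SP}, we get
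$$
\Big|\int\eta\,\ba(Dw)\cdot D\phi\Big|=\Big|\int(\phi-c_\phi)\,\ba(Dw)\cdot D\eta\Big|
\le\frac{C\|Dw\|_{L^\sigma(B_4)}^{p-1}}{\rho_2-\rho_1}\|D\phi\|_{L^{\hat q'}} .
$$
By the Hahn--Banach theorem, $\di(\eta\,\ba(Dw))=\di Y$ in $\Om$, where $\|Y\|_{L^{\hat q}}$ is bounded by the last fraction. Hence $v=\eta(w-c_w)$ solves \eqref{E} with datum $G=\eta\,\ba(Dw)-\ba(Dv)-Y$. The first two terms cancel outside $B_{\rho_2}\setminus B_{\rho_1}$. So $(E_q)$ and \eqref{SP} give
$$
\int_{B_{\rho_1}}|Dw|^q\le C\int_{B_{\rho_2}\setminus B_{\rho_1}}|Dw|^q+\frac{C\|Dw\|^q_{L^\sigma(B_4)}}{(\rho_2-\rho_1)^{q+\hat q}} .
$$
We add $C\int_{B_{\rho_1}}|Dw|^q$ to both sides, divide by $C+1$, and apply the iteration lemma \cite[Lemma 6.1]{Gi}. This proves \eqref{wRH}.

By Gehring's lemma the exponent on the left of \eqref{wRH} can be raised, and the exponent on the right can be replaced by any positive number; see \cite[Section 6.4]{Gi}. Thus
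\begin{equation}\label{RH32}
\Big(\fint_B|Dw|^{q_1}\Big)^{1/q_1}\le C\Big(\fint_{\frac32B}|Dw|^p\Big)^{1/p}.
\end{equation}

Now let $w\in W_0^{1,p}(\Om)$ be any function that is $\ba$-harmonic in $\Om\cap2B$, and put $f=-\di\ba(Dw)$. Take $f_k\in C_0^\infty(\Om)$ with $f_k\to f$ in $W^{-1,p'}(\Om)$, and $\chi\in C_0^\infty(2B)$ with $\chi=1$ on $\frac32B$. Then $(1-\chi)f_k\to(1-\chi)f=f$. Let $w_k\in W_0^{1,p}(\Om)$ solve $-\di\ba(Dw_k)=(1-\chi)f_k$. The right side is the divergence of a bounded field, so $Dw_k\in L^q$ by $(E_q)$. Hence $w_k$ satisfies \eqref{RH32}. Since $Dw_k\to Dw$ in $L^p$, so does $w$.
\end{proof}

As $(E_p)$ always holds, we recover the known fact that every nonlinearity satisfies $(R_{\tilde p})$, with an exponent $\tilde p>p$ and a constant that depend only on the structural constants. The next proposition is a converse to Proposition \ref{propLoc}, in the perturbative form of \cite{CP}.

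\begin{prop}\label{propPert}
Let $p<q<q_1$, $M\ge1$ and $0<R_0\le\infty$. There is $\delta>0$, depending only on $q,q_1,M$ and the structural constants, with the following property. Suppose that for each ball $B$ of radius at most $R_0$ there is a nonlinearity $\ba_B$ that satisfies \eqref{RH} on $B$ with exponent $q_1$ and constant $M$, and that
$$
\int_{\Om\cap2B}\|\ba(\cdot,x)-\ba_B(\cdot,x)\|_*\,dx\le\delta|2B| .
$$
Then $\ba$ satisfies $(E_q)$, with a constant depending on the same quantities and on $|\Om|R_0^{-n}$.
\end{prop}

\begin{proof}
Let $v$ solve \eqref{E}, and let $\eps,\kappa\in(0,1)$ and $K\ge1$. Put
$$
f=|Dv|^p+\kappa^{-1}|F|^p,\qquad\lambda_0^p=|B_{R_0/5}|^{-1}\int f,
$$
with $\lambda_0=0$ if $R_0=\infty$. For $\lambda>\lambda_0$, Lemma \ref{lemCov} at level $\lambda^p$ gives balls $B_i$ of radius less than $R_0/5$.

Fix $B=5B_i$. Let $w$ be the $\ba$-replacement of $v$ in $4B$, and let $h$ be the $\ba_B$-replacement of $w$ in $2B$. We have $\fint_{4B}|F|^p\le\kappa\lambda^p$. By $(R_{\tilde p})$ and H\"older's inequality,
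$$
\fint_{2B}|\ba(Dw)-\ba_B(Dw)|^{p'}\le C\delta^{1-p/\tilde p}\lambda^p .
$$
We test with $v-w$ and with $w-h$, and use Lemma \ref{lemMono} each time. If $\kappa$ and $\delta$ are small in terms of $\eps$, this gives the first of the inequalities
$$
\fint_{2B}|Dv-Dh|^p\le\eps\lambda^p,\qquad\fint_B|Dh|^{q_1}\le C\lambda^{q_1}.
$$
The second is the hypothesis on $\ba_B$. On $\{|Dv|>K\lambda\}$ we have
$$
|Dv|^p\le2^p|Dv-Dh|^p+2^{q_1}(K\lambda)^{p-q_1}|Dh|^{q_1}.
$$
Write $m(\lambda)=\int_{\{|Dv|>\lambda\}}|Dv|^p$. Summing over $i$, we obtain
$$
m(K\lambda)\le C(\eps+K^{p-q_1})\Big(m(\lambda/4)+\kappa^{-1}\int_{\{|F|^p>\kappa\lambda^p/4\}}|F|^p\Big).
$$
Hence the finite quantity $I(k)=\int_0^k\lambda^{q-p-1}m(\lambda)\,d\lambda$ satisfies
$$
K^{p-q}I(k)\le C(\eps+K^{p-q_1})I(k)+C\lambda_0^{q-p}\|Dv\|_{L^p}^p+C_\kappa\|F\|_{L^q}^q .
$$
Choose $K$ and then $\eps$ so that the first term on the right is absorbed. By $(E_p)$, the second term is at most $C_\kappa(|\Om|R_0^{-n})^{(q-p)/p}\|F\|_{L^q}^q$. Let $k\to\infty$.
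\end{proof}

\section{Oscillation and comparison estimates for the weak solutions}

\emph{In this section $\Om$ is any bounded open set and $\ba$ is defined for all $t\in\R$. We fix $q>p$ and put $p_1=(p+q)/2$. Constants depend only on $n,p,q,\Lambda$ and the indicated parameters.}

We call $(u,F)$ an \emph{admissible pair} if both functions vanish for large $|t|$,
$$
u\in L^p(\R;W_0^{1,p}(\Om)),\qquad u_t\in L^\infty(\Om\times\R),\qquad Du,F\in L^q(\Om\times\R),
$$
and $u_t=\di V$ in $\Om\times\R$, where $V=\ba(Du,x,t)+G$. By density,
\begin{equation}\label{weak}
\int u_t\,\phi=-\int V\cdot D\phi\qquad\text{for all }\phi\in L^p(\R;W_0^{1,p}(\Om)).
\end{equation}
We may assume that $u(x,\cdot)$ is $L$-Lipschitz for every $x$, with some $L>0$. No estimate will depend on $L$. The function $\N u$ of \eqref{defN} is lower semicontinuous in $t$, and $(1+|t|)^{3/2}\N u$ is bounded.

\subsection{Oscillation in time}

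Fix $\ell>0$. Let $\mathcal K$ be the closed convex set of all $g\in L^2(\R)$ with $|g(t)-g(s)|\le\ell|t-s|^{1/2}$, and let $P$ be the nearest point projection of $L^2(\R)$ onto $\mathcal K$. It is characterized by
\begin{equation}\label{VI}
\int(f-Pf)(g-Pf)\,dt\le0\qquad\text{for all }g\in\mathcal K .
\end{equation}
Although $P$ is nonlocal, it does not change $f$ at points where $\N f$ is small. Put $c_1=2^{-14}$.

\begin{lem}\label{lemProj}
Let $f\in L^2(\R)$ be continuous and suppose that $\N f(t_0)\le c_1\ell$. Then
$$
|Pf(t)-f(t_0)|\le\tfrac12\ell|t-t_0|^{1/2}\qquad\text{for all }t\in\R .
$$
\end{lem}

\begin{proof}
We may take $t_0=0$ and $\ell=1$. Let $g=Pf$, $k=f(0)$ and $m(\rho)=\max_{[-\rho,\rho]}(g-k)_+$. Since $g$ is bounded, for large $R$ we have
\begin{equation}\label{ind}
m(\rho)\le\tfrac12\rho^{1/2}\qquad\text{for all }\rho\ge R .
\end{equation}
We show that \eqref{ind} implies $m(R)\le\frac14R^{1/2}$. Then \eqref{ind} holds with $R/4$ in place of $R$, and by induction it holds for all $\rho>0$.

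Let $\psi(t)=k+(|t|-R)_+^{1/2}$ and $\varphi=(g-\psi)_+$. By \eqref{ind}, $\varphi$ vanishes for $|t|\ge2R$ and $\varphi\le R^{1/2}$. The function $g-\varphi=\min\{g,\psi\}$ belongs to $\mathcal K$. So \eqref{VI} gives
$$
\int_{-R}^R(g-k)_+^2\le\int(g-k)\varphi\le\int(f-k)\varphi\le R^{1/2}c_1(2R)^{3/2}<2^{-12}R^2 .
$$
If $m(R)>\frac14R^{1/2}$, then $g-k\ge\frac18R^{1/2}$ on a subinterval of $[-R,R]$ of length $R/64$. The left side is then at least $2^{-12}R^2$, a contradiction. The lower bound for $g-k$ follows by considering $-f$.
\end{proof}

For an admissible pair, define
$$
v(x,\cdot)=Pu(x,\cdot),\qquad b=u-v,\qquad E=\{\N u>c_1\ell\}.
$$
By Lemma \ref{lemProj}, $b=0$ outside $E$. Let $U=(\mathcal M|Du|^{p_1})^{1/p_1}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator in $t$. Then $|Du|\le U$ a.e. and $\|U\|_{L^q}\le C\|Du\|_{L^q}$.

\begin{lem}\label{lemb}
We have $b\in L^p(\R;W_0^{1,p}(\Om))$. For each $\eps>0$ there are $\delta,C_\eps>0$, independent of $\ell$, such that if $[\ba]_\infty\le\delta$, then
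$$
\int|Db|^p\le\int_E\big(\eps U^p+C_\eps|F|^p\big).
$$
\end{lem}

\begin{proof}
\textbf{Step 1: a smooth approximation of $P$.} Let $\vartheta(y)=y_+^2/(1+y_+)$ and
$$
\gamma(h,y)=\operatorname{sgn}(y)\,\vartheta(|y|-\ell|h|^{1/2}),\qquad\Gamma(h,y)=\int_0^y\gamma(h,z)\,dz .
$$
The function $\gamma$ is odd and $C^1$ in $y$, with $0\le\partial_y\gamma\le1$. The convex functionals
$$
J_k(g)=\frac k2\iint_{|t-s|<k}\Gamma(t-s,g(t)-g(s))\,dt\,ds
$$
are continuous on $L^2(\R)$. They vanish on $\mathcal K$ and increase to $\infty$ off $\mathcal K$. Let $g=P_kf$ minimize $\frac12\|g-f\|_{L^2}^2+J_k(g)$. Then
\begin{equation}\label{EL}
f(t)-g(t)=k\int_{|t-s|<k}\gamma(t-s,g(t)-g(s))\,ds .
\end{equation}
The map $P_k$ commutes with translations and $P_k0=0$. We need three further properties.

(i) \emph{$P_k$ does not increase distances in $L^p$ or in $L^\infty$.} Let $g_i=P_kf_i$, and let $\Psi\ge0$ be convex with $\Psi(0)=0$ and $\Psi'$ Lipschitz. Subtract the equations \eqref{EL}, multiply by $\Psi'(g_1-g_2)$, integrate, and symmetrize in $t,s$. This gives
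$$
\int\big((f_1-f_2)-(g_1-g_2)\big)\Psi'(g_1-g_2)\ge0 .
$$
By convexity, $\int\Psi(g_1-g_2)\le\int\Psi(f_1-f_2)$. Now take $\Psi=(|y|-c)_+^2$, or let $\Psi$ increase to $|y|^p$.

(ii) \emph{$P_kf\to Pf$ in $L^2$.} Indeed, $\frac12\|P_kf-f\|^2+J_k(P_kf)\le\frac12\|Pf-f\|^2$. So every weak limit point lies in $\mathcal K$ and equals $Pf$, and the convergence is strong.

(iii) \emph{$\int f'(f-P_kf)\,dt=0$ for $f\in W^{1,2}(\R)$.} The minimum value in the definition of $P_kf$ is a differentiable function of $f\in L^2$ with gradient $f-P_kf$; see \cite[Proposition 2.11]{Br}. It is invariant under translations of $f$, and we differentiate along these.

\textbf{Step 2: differentiation in $x$.} Put $v_k(x,\cdot)=P_ku(x,\cdot)$ and $b_k=u-v_k$. By (i), the difference quotients of $v_k$ in $x$ are bounded in $L^p$ by those of $u$. Approximating $u$ by functions in $C_0^\infty(\Om\times\R)$ and using $P_k0=0$, we see that $v_k\in L^p(\R;W_0^{1,p}(\Om))$. Differentiating \eqref{EL} gives
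\begin{equation}\label{Dbk}
Db_k(x,t)=\int\omega_k(x,t,s)\big(Dv_k(x,t)-Dv_k(x,s)\big)\,ds,
\end{equation}
where
$$
\omega_k(x,t,s)=k\,\mathbf 1_{\{|t-s|<k\}}\,\partial_y\gamma\big(t-s,v_k(x,t)-v_k(x,s)\big).
$$
This kernel is bounded, nonnegative and symmetric in $t,s$. Fix $x$, and let $I$ be an interval such that $\omega_k(x,\cdot,\cdot)=0$ on $I\times(\R\setminus I)$. If $\mathbf b:\R^n\to\R^n$ is continuous and monotone and $\|\mathbf b\|_*<\infty$, then with $Z=Dv_k(x,\cdot)$,
\begin{equation}\label{pos}
\int_I\mathbf b(Z)\cdot Db_k\,dt=\frac12\int_I\int_I\omega_k\,\langle\mathbf b(Z(t))-\mathbf b(Z(s)),Z(t)-Z(s)\rangle\,dt\,ds\ge0 .
\end{equation}
The choice $I=\R$, $\mathbf b(\xi)=|\xi|^{p-2}\xi$ yields
\begin{equation}\label{contr}
\|Dv_k(x,\cdot)\|_{L^p(\R)}\le\|Du(x,\cdot)\|_{L^p(\R)}\qquad\text{for a.e. }x .
\end{equation}
Together with (ii), this shows that $b\in L^p(\R;W_0^{1,p}(\Om))$ and $Db_k\rightharpoonup Db$ in $L^p$.

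\textbf{Step 3: the support of the kernel.} By (i), each $v_k(x,\cdot)$ is $L$-Lipschitz. By (ii), it therefore converges uniformly to $v(x,\cdot)$. So each $x\in\Om$ belongs, for all large $k$, to
$$
\Om_k=\big\{x\in\Om:\ \sup_t|v_k(x,t)-v(x,t)|\le\ell^2/(8L)\big\}.
$$
The section $E_x=\{t:(x,t)\in E\}$ is open and bounded. We claim that for $x\in\Om_k$, the kernel $\omega_k(x,t,s)$ vanishes unless $t$ and $s$ lie in the same component of $E_x$.

Suppose that $s\le t_0\le t$ and $t_0\notin E_x$. It suffices to show that $|v_k(x,t)-v_k(x,s)|\le\ell|t-s|^{1/2}$. If $|t-s|^{1/2}\le\ell/L$, this follows from the Lipschitz bound. Otherwise Lemma \ref{lemProj} gives
$$
|v_k(x,t)-v_k(x,s)|\le\frac\ell{\sqrt2}|t-s|^{1/2}+\frac{\ell^2}{4L}\le\ell|t-s|^{1/2}.
$$
This proves the claim. In particular, $Db_k=0$ a.e. in $(\Om_k\times\R)\setminus E$.

\textbf{Step 4: the equation.} If $t$ lies in a component $I$ of $E_x$, let $\tilde\ba(\xi,x,t)=\fint_I\ba(\xi,x,s)\,ds$. Outside $E$ let $\tilde\ba=\ba$. Then $\tilde\ba$ is a nonlinearity. Write $V=\tilde\ba(Du)+\tilde G$. On a component $I$,
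$$
|\tilde G-G|\le|Du|^{p-1}\fint_I\Theta(x,t,s)\,ds .
$$
Since $\Theta\le2\Lambda$, H\"older's inequality gives
$$
\fint_I|\tilde G-G|^{p'}dt\le C\delta^{1-p/p_1}\Big(\fint_I|Du|^{p_1}dt\Big)^{p/p_1}\le C\delta^{1-p/p_1}\inf_IU^p .
$$
Summing over the components and integrating in $x$, we find
\begin{equation}\label{Gtilde}
\int_E|\tilde G|^{p'}\le C\int_E\big(|F|^p+\delta^{1-p/p_1}U^p\big).
\end{equation}

By (iii), $\int u_t\,b_k=0$. So \eqref{weak} gives $\int V\cdot Db_k=0$. By \eqref{contr} and dominated convergence,
$$
\rho_k=\int_{(\Om\setminus\Om_k)\times\R}\big(|V||Db_k|+|Db_k|^p\big)\longrightarrow0 .
$$
Let $E_k=E\cap(\Om_k\times\R)$. By Step 3 we may apply \eqref{pos} on each component, and so $\int_{E_k}\tilde\ba(Dv_k)\cdot Db_k\ge0$. Therefore
$$
\int_{E_k}\langle\tilde\ba(Du)-\tilde\ba(Dv_k),Db_k\rangle\le\int_{E_k}\tilde\ba(Du)\cdot Db_k\le\int_{E_k}|\tilde G||Db_k|+\rho_k .
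$$
Apply Lemma \ref{lemMono} with $\eps/2$ and let $k\to\infty$. By \eqref{Gtilde}, the assertion follows when $\delta$ is small.
\end{proof}

\begin{prop}\label{propN}
For each $\theta>0$ there are $\delta,C_\theta>0$ such that if $[\ba]_\infty\le\delta$, then every admissible pair satisfies
$$
\|\N u\|_{L^{2q/p}}^2\le\theta\|Du\|_{L^q}^p+C_\theta\|F\|_{L^q}^p .
$$
\end{prop}

\begin{proof}
Let $\Hi$ be the Hilbert transform in $t$. Since $P$ commutes with translations, \eqref{VI} implies $\int\tau_hv\,\tau_hb\ge0$. Thus $\int|\tau_hb|^2\le\int\tau_hu\,\tau_hb$. We integrate against $h^{-2}dh$, and use Plancherel's theorem with the identity $\int_\R|e^{i\sigma h}-1|^2h^{-2}dh=2\pi|\sigma|$. Then we use \eqref{weak} with $\phi=\Hi b$. This gives
\begin{equation}\label{half}
\int_\R\int|\tau_hb|^2\,\frac{dh}{h^2}\le2\pi\Big|\int u_t\,\Hi b\Big|=2\pi\Big|\int\Hi V\cdot Db\Big|\le2\pi\int_E|\Hi V||Db| .
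\end{equation}
Here $\Hi b\in L^p(\R;W_0^{1,p}(\Om))$ by the M.~Riesz theorem, and $Db=0$ a.e. outside $E$ because $b=0$ there.

By the Cauchy--Schwarz inequality, $(\N b)^2\le\int_\R|\tau_hb|^2h^{-2}dh$ pointwise. Also $\N v\le2\ell$. Let $\theta_1\in(0,1)$. From \eqref{half}, Young's inequality and Lemma \ref{lemb} we get, for $\delta$ small in terms of $\theta_1$,
$$
\int(\N u-2\ell)_+^2\le\int_{\{\N u>c_1\ell\}}g,\qquad g=\theta_1\big(|\Hi V|^{p'}+U^p\big)+C_{\theta_1}|F|^p .
$$
The function $g$ does not depend on $\ell$. Put $m=2q/p>2$, multiply by $\ell^{m-3}$, and integrate over $\ell>0$:
$$
\int(\N u)^m\le C\int g\,(\N u)^{m-2}\le C\|g\|_{L^{q/p}}\|\N u\|_{L^m}^{m-2}.
$$
The left side is finite, so $\|\N u\|^2_{L^m}\le C\|g\|_{L^{q/p}}$. Finally, $\Hi$ is bounded on $L^{\hat q}$ and $p'q/p=\hat q$. Hence
$$
\|g\|_{L^{q/p}}\le C\theta_1\|Du\|_{L^q}^p+C_{\theta_1}\|F\|_{L^q}^p,
$$
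and it remains to choose $\theta_1$ small.
\end{proof}

\subsection{Comparison with stationary solutions}

For an admissible pair put
$$
W=(\N u)^{2/p}+|F| .
$$

\begin{lem}\label{lemStat}
For each $\eps>0$ there is $\kappa\in(0,1)$ with the following property. Suppose that $[\ba]_\infty\le\kappa$ and
$$
\fint_{Q^\lambda_{3r}(z_0)}\big(|Du|^{p_1}+\kappa^{-1}W^{p_1}\big)\le\lambda^{p_1}.
$$
Then for every $t_*$ in a set of positive measure there is $w\in W_0^{1,p}(\Om)$, which is $\ba(\cdot,\cdot,t_*)$-harmonic in $\Om\cap B_{2r}(x_0)$, such that
$$
\fint_{B_{2r}(x_0)}|Dw|^p\le C\lambda^p,\qquad\fint_{Q_r^\lambda(z_0)}|Du-Dw|^p\le\eps\lambda^p .
$$
The constant $C$ does not depend on $\eps$.
\end{lem}

\begin{proof}
Replace $u$ by $(\lambda r)^{-1}u(x_0+rx,t_0+\lambda^{2-p}r^2t)$. With the same change of variables, replace $F$ by $F/\lambda$ and $\ba(\xi)$ by $\lambda^{1-p}\ba(\lambda\xi)$. This preserves $\Lambda$ and $[\ba]_\infty$, and it turns $W$ into $W/\lambda$. So we may assume that $z_0=0$ and $r=\lambda=1$. Let $S=B_2\times(-1,1)$. We write $o(1)$ for quantities that tend to zero with $\kappa$ at a rate depending only on $n,p,q,\Lambda$.

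\textbf{Step 1: $Du$ is almost independent of time.} Comparing $u(x,t)$ and $u(x,s)$ with the mean of $u(x,\cdot)$ between $s$ and $t$, we get
\begin{equation}\label{ptw}
|u(x,t)-u(x,s)|\le|t-s|^{1/2}\big(\N u(x,t)+\N u(x,s)\big).
\end{equation}
Hence $\tau_hu=o(1)$ in $L^2(B_3\times(-2,2))$, uniformly for $|h|\le2$. It follows that $T_1(\tau_hu)=o(1)$ in $L^p$ of the same set.

Take $0\le\eta\in C_0^\infty(B_3\times(-2,2))$ with $\eta=1$ on $S$. Test the equation $(\tau_hu)_t=\di\tau_hV$ with $\eta\,T_1(\tau_hu)$. We obtain
$$
\int_{\{|\tau_hu|<1\}}\eta\,\tau_hV\cdot\tau_hDu\le\int|\eta_t||\tau_hu|^2+\int|D\eta||\tau_hV||T_1(\tau_hu)|=o(1).
$$
Now $\tau_hV=\ba(Du(x,t+h),x,t)-\ba(Du(x,t),x,t)+Z_h$, where
$$
|Z_h|\le\Theta(x,t,t+h)|Du(x,t+h)|^{p-1}+|\tau_hG| .
$$
The bounds on $[\ba]_\infty$, $Du$ and $F$ give $\int_{-2}^2\int\eta|Z_h|^{p'}\,dh=o(1)$. By \eqref{mono}, the integral of $\eta|\tau_hDu|^p$ over $\{|\tau_hu|<1\}$ and $|h|<2$ is therefore $o(1)$. The set $S\cap\{|\tau_hu|\ge1\}$ has measure $o(1)$, and $Du$ is bounded in $L^{p_1}$. Consequently,
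$$
\int_{-2}^2\int_S|\tau_hDu|^p\,dh=o(1).
$$
Fix $0\le\zeta\in C_0^\infty(-1,1)$ with $\int\zeta=1$, and let $\bar u=\int\zeta(t)u(\cdot,t)\,dt\in W_0^{1,p}(\Om)$. By Jensen's inequality,
\begin{equation}\label{ubar}
\int_S|Du-D\bar u|^p=o(1).
\end{equation}

\textbf{Step 2: the time average is almost a stationary solution.} By Chebyshev's inequality, the integral of $\Theta(x,t,t_*)$ over $S\cap(\Om\times\R)$ is at most $C\kappa$ for all $t_*$ in a subset of $(-1,1)$ of positive measure. Fix such a $t_*$ and let $\ba_*=\ba(\cdot,\cdot,t_*)$. Then
\begin{equation}\label{Vstar}
\|V-\ba_*(Du)\|_{L^{p'}(S)}=o(1).
\end{equation}
Let $w$ be the $\ba_*$-replacement of $\bar u$ in $B_2$, and let $\phi=\bar u-w$. Both $\|Dw\|_{L^p(B_2)}$ and $\|\phi\|_{W^{1,p}}$ are at most $C$.

We test \eqref{weak} with $\zeta\,T_j\phi$. The truncation is needed because $\phi$ need not be bounded in $L^2$ when $p$ is small. Using $\int\zeta'=0$ and \eqref{ptw}, we find
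$$
\Big|\int\zeta\,V\cdot DT_j\phi\Big|=\Big|\int\zeta'u\,T_j\phi\Big|\le Cj\int_S\N u=j\,o(1).
$$
Since $V$ is bounded in $L^{p_1/(p-1)}(S)$ and $|\{|\phi|>j\}|\le Cj^{-p}$, we also have
$$
\Big|\int\zeta\,V\cdot D(\phi-T_j\phi)\Big|\le Cj^{-(p-1)(1-p/p_1)} .
$$
Choosing $j$ large and then $\kappa$ small shows that $\int\zeta\,V\cdot D\phi=o(1)$.

We have $\int\ba_*(Dw)\cdot D\phi=0$ and $Du-Dw=(Du-D\bar u)+D\phi$. So \eqref{ubar} and \eqref{Vstar} yield
$$
\int_S\zeta\,\langle\ba_*(Du)-\ba_*(Dw),Du-Dw\rangle=o(1).
$$
By \eqref{mono} and Jensen's inequality, $\int_{B_2}|D\bar u-Dw|^p=o(1)$. Together with \eqref{ubar}, this proves the lemma.
\end{proof}

\section{The main results}

We begin with an a priori estimate.

\begin{prop}\label{propAp}
Let $p<q<q_1$. Suppose that $\ba(\cdot,\cdot,t)$ satisfies $(R_{q_1})$ with constant $M$ for a.e. $t\in\R$. There are $\delta,C>0$, depending only on $n,p,q,q_1,\Lambda,M$, such that if $[\ba]_\infty\le\delta$, then $\|Du\|_{L^q}\le C\|F\|_{L^q}$ for every admissible pair.
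\end{prop}

\begin{proof}
Let $K\ge1$ and $\eps>0$, take $\kappa$ from Lemma \ref{lemStat}, and let $\delta\le\kappa$. Put $f=|Du|^{p_1}+\kappa^{-1}W^{p_1}$. For $\lambda>0$, apply Lemma \ref{lemCov} with $\mu=\lambda^{p_1}$.

Lemma \ref{lemStat} applies to each $Q_i=Q^\lambda_{5r_i}(z_i)$. We choose $t_*$ so that $(R_{q_1})$ holds at that time. The resulting function $w$ satisfies $\fint_{Q_i}|Dw|^{q_1}\le C\lambda^{q_1}$. Therefore
\begin{align*}
|Q_i\cap\{|Du|>2K\lambda\}|&\le|Q_i\cap\{|Du-Dw|>\lambda\}|+|Q_i\cap\{|Dw|>K\lambda\}|\\
&\le(\eps+CK^{-q_1})|Q_i| .
\end{align*}
Summing over $i$ gives
$$
|\{|Du|>2K\lambda\}|\le C(\eps+K^{-q_1})\lambda^{-p_1}\int_{\{f>\lambda^{p_1}/2\}}f .
$$
We multiply by $\lambda^{q-1}$ and integrate over all $\lambda>0$:
$$
\|Du\|_{L^q}^q\le CK^q(\eps+K^{-q_1})\big(\|Du\|_{L^q}^q+\kappa^{-q/p_1}\|W\|_{L^q}^q\big).
$$
Choose $K$ and then $\eps$ so that the factor in front is at most $\frac12$. This fixes $\kappa$. Since $Du\in L^q$, we get
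$$
\|Du\|_{L^q}^p\le C\|\N u\|_{L^{2q/p}}^2+C\|F\|_{L^q}^p .
$$
Now apply Proposition \ref{propN} with $\theta=1/(2C)$.
\end{proof}

\begin{lem}\label{lemAdm}
Let the assumptions of Proposition \ref{propAp} hold, with $[\ba]_\infty\le\delta$. Let $u$ solve \eqref{P} for all $t>0$, with $G\in C_0^\infty(\Om\times(0,\infty))$. Suppose that the norms $\|Du\|_{L^q(\Om\times(j,j+1))}$, $j=0,1,\dots$, are finite and tend to zero. Then $\|Du\|_{L^q}\le C\|F\|_{L^q}$ on $\Om\times(0,\infty)$, with the constant of Proposition \ref{propAp}.
\end{lem}

\begin{proof}
Extend $u$ by zero to $t<0$. By the comparison principle, $|u|\le\int\|\di G(\cdot,t)\|_{L^\infty}dt$. Let $\chi_j(t)=\min\{1,(j+1-t)_+\}$ and $u^j=\chi_ju$. Then
$$
u^j_t=\di V^j,\qquad V^j=\chi_j\big(\ba(Du)+G\big)+\chi_j'\,Y_u .
$$
The datum $G^j=V^j-\ba(Du^j)$ equals $G$ for $t<j$ and vanishes for $t>j+1$. Its $L^{\hat q}$ norm on $\Om\times(j,j+1)$ tends to zero. Indeed, on these sets $Du\to0$ in $L^q$, while $u$ is bounded and tends to zero in $L^p$ by Poincar\'e's inequality.

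Let $u^{j}_\sigma$ and $V^j_\sigma$ be mollifications in time. Then $u^j_\sigma$, with the datum $V^j_\sigma-\ba(Du_\sigma^j)$, is admissible. This datum tends to $G^j$ in $L^{\hat q}$ as $\sigma\to0$. Apply Proposition \ref{propAp}, let $\sigma\to0$, and then let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{propLoc}, $(E_q)$ implies $(R_{q_1})$ for some $q_1>q$, and hence $(R_q)$. By Gehring's lemma, $(R_q)$ also implies $(R_{q_1})$ for some $q_1>q$. By Proposition \ref{propPert} with $\ba_B=\ba$ and $R_0=\infty$, $(R_{q_1})$ implies $(E_{q_2})$ for every $q_2\in(p,q_1)$. Thus $(E_q)$ and $(R_q)$ are equivalent. Since $(R_{\tilde p})$ always holds, they are satisfied on a nonempty open interval $(p,q_*)$.

\textbf{$(E_q)$ implies $(P_q)$.} We have $(R_{q_1})$ and $(E_{q_2})$ with $q<q_2<q_1$, and $[\ba]_\infty=0$. Let $G\in C_0^\infty(\Om_T)$ and $f=\di G$. Solve \eqref{P} for all $t>0$ and extend $u$ by zero to $t<0$. Since $\ba$ is autonomous, $u(x,t+h)$ solves the same equation with source $f(x,t+h)$. Test the difference of the two equations with $(\pm\tau_hu-k(t))_+$, where $k(t)=\int_{-\infty}^t\|\tau_hf(\cdot,s)\|_{L^\infty}ds$. This gives $|\tau_hu|\le k(t)\le C(f)|h|$. So $u_t$ is bounded.

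For a.e. $t$, the function $u(\cdot,t)$ therefore solves \eqref{E} with the uniformly bounded datum $G-Y_{u_t}$. By $(E_{q_2})$, $Du\in L^\infty(0,\infty;L^{q_2}(\Om))$. By the energy estimate, $Du\in L^p(\Om\times(0,\infty))$. H\"older's inequality now verifies the hypothesis of Lemma \ref{lemAdm}, and $(P_q)$ follows.

\textbf{$(P_q)$ implies $(E_q)$.} Let $G\in C_0^\infty(\Om)$. The solution $v$ of \eqref{E} is bounded, so $v\in L^2(\Om)$. Let $u$ solve \eqref{P} with the same time independent datum. Testing with $u-v$ gives
$$
\int_{\Om_T}\langle\ba(Du)-\ba(Dv),Du-Dv\rangle\le\tfrac12\|v\|_{L^2}^2\qquad\text{for all }T .
$$
By Lemma \ref{lemMono}, the means $\fint_0^TDu\,dt$ converge to $Dv$ in $L^p(\Om)$ as $T\to\infty$. By $(P_q)$ their $L^q(\Om)$ norms are at most $M\|F\|_{L^q(\Om)}$. Hence so is that of $Dv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{propLoc}, the frozen nonlinearities satisfy $(R_{q_1})$ uniformly, for some $q_1>q$. Fix $q_2\in(q,q_1)$. In the first three steps we prove \eqref{CZ} with exponent $q_2$.

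\textbf{Step 1: gluing in time.} Let $0=t_0<\dots<t_J\le\infty$. Suppose that $\ba=\ba_j$ for $t\in(t_{j-1},t_j)$, where $\ba_j$ satisfies the $L^{q_2}$ estimate on $\Om\times(0,t_j)$. On this cylinder $u$ solves the equation for $\ba_j$ with datum
$$
G+\mathbf 1_{\{t<t_{j-1}\}}\big(\ba(Du)-\ba_j(Du)\big).
$$
By induction on $j$, the estimate holds for $\ba$, with a constant that depends also on $J$.

Divide $(0,T)$ into at most $1+T/\tau_0$ intervals of length at most $\tau_0$. Extend the restriction of $\ba$ to each of them to all of $\R$ by repeated even reflection. The folding map sends normalized Lebesgue measure on any interval to at most three times normalized Lebesgue measure on its image. So each extension has $[\,\cdot\,]_\infty\le9\delta$. We may thus assume that $\ba$ is periodic in $t$, with period $\tau_1$ and $[\ba]_\infty\le9\delta$, provided that we obtain a constant independent of $T$ and $\tau_1$.

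\textbf{Step 2: time averages.} For a bounded interval $I$ let $\bar\ba_I=\fint_I\ba\,dt$. Given a ball $B$, Fubini's theorem shows that for a set of $t\in I$ of positive measure,
$$
\int_{\Om\cap2B}\|\bar\ba_I(\cdot,x)-\ba(\cdot,x,t)\|_*\,dx\le9\delta|2B| .
$$
If $\delta$ is small, Proposition \ref{propPert} with $R_0=\infty$ shows that $\bar\ba_I$ satisfies $(E_{q_2})$. By Theorem \ref{thm1} and Proposition \ref{propLoc}, it also satisfies $(P_{q_2})$ and $(R_{q_3})$ for some $q_3>q_2$. All this is uniform in $I$.

\textbf{Step 3: approximation.} Partition $\R$ into intervals with three properties: those that meet $(0,T)$ have length $2^{-k}\tau_1$, all but finitely many have length $\tau_1$, and the lengths of neighbours differ by a factor of at most $2$. Let $\ba^k=\bar\ba_I$ on each interval $I$ of the partition.

We have $[\ba^k]_\infty\le25[\ba]_\infty$. Indeed, if an interval $I_0$ meets only two members $I,I'$, we use $\|\bar\ba_I-\bar\ba_{I'}\|_*\le\frac92[\ba]_\infty$. If it meets more, their union $I^*$ has length at most $5|I_0|$, and averaging does not increase the integral of $\Theta$ over $I^*\times I^*$.

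Let $G\in C_0^\infty(\Om_T)$, and let $u^k$ be the solution for $\ba^k$. By periodicity, $\ba^k$ has only finitely many jumps in time. So Steps 1 and 2 give $Du^k\in L^{q_2}(\Om\times(0,\infty))$. For small $\delta$, Lemma \ref{lemAdm} with the exponents $q_2<q_3$ then gives
$$
\|Du^k\|_{L^{q_2}}\le C\|F\|_{L^{q_2}},
$$
where $C$ is independent of $k$, $T$ and $\tau_1$.

The function $u$ solves the equation for $\ba^k$ with datum $G+\ba(Du)-\ba^k(Du)$. Apply Lebesgue's differentiation theorem to $t\mapsto\ba(\cdot,x,t)$, with values in $C(\overline{B_R};\R^n)$ for $R=1,2,\dots$. It shows that $\ba^k(Du)\to\ba(Du)$ a.e. in $\Om_T$, and hence in $L^{p'}$. By Lemma \ref{lemMono}, $Du^k\to Du$ in $L^p(\Om_T)$. This proves \eqref{CZ} with exponent $q_2$.

\textbf{Step 4: Lorentz spaces.} We return to the original $\ba$. For $\lambda>0$, let $Z$ be the gradient of the solution with $F$ replaced by $F\mathbf 1_{\{|F|\le\lambda\}}$. Then
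$$
\int\langle\ba(Du)-\ba(Z),Du-Z\rangle\le\int_{\{|F|>\lambda\}}|F|^{p-1}|Du-Z| .
$$
Let $S=\{|Du|>2\max\{|Z|,\lambda\}\}$. On $S$, the integrand on the left is at least $c|Du|^p$, and $|Du-Z|\le2|Du|$. On $\{|F|>\lambda\}\setminus S$ we have $|Du-Z|\le3|F|+3|Z|\mathbf 1_{\{|Z|>\lambda\}}$. Young's inequality gives
$$
\int_S|Du|^p\le C\int_{\{|F|>\lambda\}}|F|^p+C\int_{\{|Z|>\lambda\}}|Z|^p .
$$
Since $\{|Du|>2\lambda\}\subset S\cup\{|Z|>\lambda\}$, the $L^{q_2}$ estimate for $Z$ yields
$$
|\{|Du|>2\lambda\}|\le C\lambda^{-p}\int_{\{|F|>\lambda\}}|F|^p+C\lambda^{-q_2}\int_{\{|F|\le\lambda\}}|F|^{q_2}.
$$
Put $d_j(f)=2^{jq}|\{|f|>2^j\}|$ for $j\in\mathbb Z$, and $\sigma=\min\{q-p,q_2-q\}$. The last inequality implies
$$
d_j(Du)\le C\sum_{k\in\mathbb Z}2^{-\sigma|j-k|}d_k(F).
$$
This convolution is bounded on $\ell^{r/q}(\mathbb Z)$ for every $0<r\le\infty$. As $\|f\|_{L^{q,r}}^q$ is comparable to $\|(d_j(f))\|_{\ell^{r/q}}$, we obtain \eqref{Lor}.
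\end{proof}

\section{Lipschitz domains and counterexamples}

\subsection{Lipschitz domains}

Only an elliptic estimate is needed. We derive it by the translation method of Savar\'e \cite{Sa}.

\begin{proof}[Proof of Corollary \ref{corLip}]
First let $A$ be constant, so that $\ba=D\Phi$ with $\Phi(\xi)=\frac1p\langle A\xi,\xi\rangle^{p/2}$. We prove \eqref{RH} on small balls with exponent $q_1=p+1+\alpha$. After a linear change of variables, $\ba$-harmonic functions are $p$-harmonic, so the interior gradient bound \cite{Di} applies to them. By a covering argument, it remains to consider balls centered on $\partial\Om$.

After a rotation and a dilation we have the following situation: $0\in\partial\Om$, the set $\Om\cap B_8$ is the part of $B_8$ above a Lipschitz graph $x_n=\psi(x')$, the function $w\in W_0^{1,p}(\Om)$ is $\ba$-harmonic in $\Om\cap B_8$, and $\int_{B_8}|Dw|^p=1$. We must bound $\int_{B_1}|Dw|^{q_1}$.

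Let $d(x)=\operatorname{dist}(x,\partial\Om)$. The boundary H\"older estimate \cite[Chapter 7]{Gi} gives $|w|\le Cd^\alpha$ in $B_2$, for some $\alpha\in(0,1)$ that depends only on $n,p,\nu$ and the Lipschitz constant. By the interior gradient bound,
\begin{equation}\label{dalpha}
|Dw|\le Cd^{\alpha-1}\qquad\text{in }\Om\cap B_1 .
\end{equation}

For $0<h<1$ let $w_h(x)=w(x-he_n)$ and $\tilde w=w+\eta(w_h-w)$, where $\eta\in C_0^\infty(B_2)$, $0\le\eta\le1$, and $\eta=1$ on $B_1$. Then $\tilde w-w\in W_0^{1,p}(\Om\cap B_8)$ and $\|w_h-w\|_{L^p(B_2)}\le h$. By the convexity and growth of $\Phi$,
$$
\int\big(\Phi(D\tilde w)-\Phi(Dw)\big)\le\int\eta\big(\Phi(Dw_h)-\Phi(Dw)\big)+Ch\le Ch,
$$
where in the last step the translation is moved onto $\eta$. By the equation, the left side is the integral of the nonnegative function
$$
\Phi(D\tilde w)-\Phi(Dw)-D\Phi(Dw)\cdot(D\tilde w-Dw).
$$
In $B_1\cap\{\psi(x')<x_n<\psi(x')+h\}$ we have $\tilde w=0$, so there this function equals $(p-1)\Phi(Dw)$. Since $d$ is comparable to $x_n-\psi(x')$, it follows that $\int_{B_1\cap\{d<h\}}|Dw|^p\le Ch$. Combining this with \eqref{dalpha} on the layers where $d\approx2^{-j}$, we get
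$$
\int_{B_1}|Dw|^{q_1}\le C\sum_{j\ge0}2^{j(1-\alpha)(1+\alpha)}2^{-j}\le C .
$$

Now let $A$ be variable and $p<q<q_1$. The nonlinearity depends on the matrix in a Lipschitz way with respect to $\|\cdot\|_*$. For fixed $t$, apply Proposition \ref{propPert} with $R_0$ small and with $\ba_B$ given by the mean of $A(\cdot,t)$ over $2B$. This gives $(E_q)$ uniformly in $t$. Since $[\ba]_{\tau_0}\to0$ as $\tau_0\to0$, Theorem \ref{thm2} applies.
\end{proof}

\subsection{Counterexamples}

We use a staircase laminate, a device due to Faraco \cite{Fa} that was applied to the $p$-Laplacian in \cite{CT}. For $p=2$ and $q>3$, examples as in part (b) were found by Krylov \cite{Kr}.

\begin{proof}[Proof of Theorem \ref{thm3}]
In one dimension, \eqref{E} says that $\ba(v',x)+G$ is constant. Suppose the constant is $k^{p-1}$ with $k\ge0$; the negative case is symmetric. Distinguishing whether or not $G\le\frac12k^{p-1}$, we find $v'\ge ck-C|F|$. Since $\int v'=0$, this gives $k\le C\|F\|_{L^1}$. Hence $|v'|\le C(|F|+\|F\|_{L^1})$, which proves the first assertion.

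For $\psi\in C_0^\infty((0,1)^2)$, the function $u=\psi_x$ solves \eqref{P} with
\begin{equation}\label{psi}
Du=\psi_{xx},\qquad G=\psi_t-\ba(\psi_{xx},x,t).
\end{equation}
Call a finitely supported probability measure on $\R^2$ \emph{attainable} if it is the weak limit of the distributions of a uniformly bounded sequence $(\psi^k_{xx},\psi^k_t)$ with $\psi^k\in C_0^\infty((0,1)^2)$. The Dirac mass at the origin is attainable.

Attainability is preserved when an atom $X$ is split into two atoms on a horizontal or vertical line, with barycenter $X$. To see this, let $O_k$ be the open set on which $(\psi^k_{xx},\psi_t^k)$ lies in a small fixed disc about $X$. Take a cutoff $\chi\in C_0^\infty(O_k)$ that equals $1$ on all of $O_k$ except a set of measure at most $1/k$. Take a smooth periodic $g$ such that $g''$ stays between the two required displacements, and takes these values in the required proportions up to an error $1/k$. Add $\eps^2\chi\,g(x/\eps)$ to $\psi^k$ in the horizontal case, and $\eps\chi\,g'(t/\eps)$ in the vertical case. Then $(\psi^k_{xx},\psi^k_t)$ changes by $(\chi g'',0)+O(\eps)$ or by $(0,\chi g'')+O(\eps)$, respectively. It remains to take $\eps=\eps_k$ small.

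Let $e=-1$ in case (a) and $e=1$ in case (b). Let $\mu>0$, with $\mu<\frac12$ in case (b), and put $X_j=(e2^j,2^{j(p-1)})$. Split the origin into $(\pm1,0)$, and then $(e,0)$ into $(e,\pm1)$. This puts mass $\frac14$ at $X_0$. For $j=0,\dots,J-1$, split $X_j$ horizontally into
$$
X_j'=(\mu2^j,2^{j(p-1)})\qquad\text{and}\qquad(e2^{j+1},2^{j(p-1)}),
$$
and split the latter point vertically into
$$
X_j''=\big(e2^{j+1},e(\mu2^{j+1})^{p-1}\big)\qquad\text{and}\qquad X_{j+1}.
$$
The fraction of the mass of $X_j$ that reaches $X_{j+1}$ is
$$
\theta(\mu)=\frac{1-e\mu}{2-e\mu}\cdot\frac{1-e(2\mu)^{p-1}}{2^{p-1}-e(2\mu)^{p-1}} .
$$
It tends to $2^{-p}$ as $\mu\to0$. In case (a) it tends to $1$ as $\mu\to\infty$, and in case (b) it tends to $0$ as $\mu\to\frac12$. So in both cases we can fix $\mu$ with $\theta(\mu)=2^{-q}$. Let $\nu_J$ be the resulting attainable measure in the variables $(\xi,y)$, and let $K=\mu^{1-p}$. The points $X_j'$ lie on $y=K|\xi|^{p-2}\xi$, and the points $X_j''$ lie on $y=K^{-1}|\xi|^{p-2}\xi$.

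In case (a), let $\ba(\xi)=K\xi^{p-1}$ for $\xi\ge0$ and $\ba(\xi)=-K^{-1}|\xi|^{p-1}$ for $\xi<0$, and put $\Delta(\xi,y)=|y-\ba(\xi)|$. In case (b), put
$$
\Delta(\xi,y)=\min_{K^{-1}\le c\le K}\big|y-c|\xi|^{p-2}\xi\big| .
$$
The continuous function $\Delta$ vanishes at all atoms of $\nu_J$ except possibly $(-e,0)$, $(e,-1)$ and $X_J$. The last of these has mass $2^{-qJ}/4$, and each $X_j'$ has mass $c\,2^{-qj}$. Hence
$$
\int\Delta^{\hat q}\,d\nu_J\le C,\qquad\int|\xi|^q\,d\nu_J\ge cJ .
$$
By attainability, there are $\psi^J\in C_0^\infty((0,1)^2)$ with $\int\Delta(\psi^J_{xx},\psi^J_t)^{\hat q}\le C$ and $\int|\psi^J_{xx}|^q\to\infty$. By \eqref{psi}, this proves (a).

In case (b), move the functions $\psi^J$ into disjoint rectangles by translations and by the rescalings $\psi\mapsto\rho^2\psi(x/\rho,t/\rho^2)$. These preserve the ratio of the two integrals. On each rectangle choose a measurable $c(x,t)$ that attains the minimum in $\Delta$, and set $c=1$ elsewhere. This proves (b).
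\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, Duke Math. J. 136 (2007), 285--320.

\bibitem{ABHR} P. Auscher, N. Badr, R. Haller-Dintelmann and J. Rehberg, The square root problem for second-order, divergence form operators with mixed boundary conditions on $L^p$, J. Evol. Equ. 15 (2015), 165--208.

\bibitem{AE} P. Auscher and M. Egert, On non-autonomous maximal regularity for elliptic operators in divergence form, arXiv:1602.08306.

\bibitem{Bo} V. B\"ogelein, Global Calder\'on--Zygmund theory for nonlinear parabolic systems, Calc. Var. Partial Differential Equations 51 (2014), 555--596.

\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza and N. Liao, Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients, arXiv:2601.08466.

\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

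\bibitem{BD} T. A. Bui and X. T. Duong, Global Lorentz estimates for nonlinear parabolic equations on nonsmooth domains, arXiv:1702.06202.

\bibitem{BBKOS} M. Bul\'{\i}\v{c}ek, S.-S. Byun, P. Kaplick\'y, J. Oh and S. Schwarzacher, On global $L^q$ estimates for systems with $p$-growth in rough domains, arXiv:1810.09144.

\bibitem{BOR} S.-S. Byun, J. Ok and S. Ryu, Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains, J. Differential Equations 254 (2013), 4290--4326.

\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CT} M. Colombo and R. Tione, Non-classical solutions of the $p$-Laplace equation, arXiv:2201.07484.

\bibitem{Di} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.

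\bibitem{Fa} D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem{Gi} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{HR} R. Haller-Dintelmann and J. Rehberg, Maximal parabolic regularity for divergence operators including mixed boundary conditions, arXiv:0903.0239.

\bibitem{JK} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{Ka} S. Kaplan, Abstract boundary value problems for linear parabolic equations, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 395--419.

\bibitem{KK} T. Kilpel\"ainen and P. Koskela, Global integrability of the gradients of solutions to partial differential equations, Nonlinear Anal. 23 (1994), 899--909.

\bibitem{KL} J. Kinnunen and J. L. Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, Duke Math. J. 102 (2000), 253--271.

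\bibitem{KL2} J. Kinnunen and J. L. Lewis, Very weak solutions of parabolic systems of $p$-Laplacian type, Ark. Mat. 40 (2002), 105--132.

\bibitem{Kr} N. V. Krylov, On parabolic equations in one space dimension, Comm. Partial Differential Equations 41 (2016), 644--664.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, preprint, 2025.

\bibitem{Le} J. L. Lewis, Uniformly fat sets, Trans. Amer. Math. Soc. 308 (1988), 177--196.

\bibitem{Li} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.

\bibitem{Ma} V. Maz'ya, Sobolev Spaces, Springer, 1985.

\bibitem{Pa} M. Parviainen, Global gradient estimates for degenerate parabolic equations in nonsmooth domains, Ann. Mat. Pura Appl. 188 (2009), 333--358.

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

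\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier (Grenoble) 55 (2005), 173--197.

\end{thebibliography}

\end{document}
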